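# No Jet Model Required? Selection-Free Cosmological Tests of GR with Bright Sirens

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bright sirens can test General Relativity (GR) through the distance–redshift relation, and one year of Einstein Telescope (ET) data has been forecast to detect a Horndeski parameter $\alpha_{\rm M0}=1$ at more than $3\sigma$. Such analyses need a model of the viewing angles at which counterparts are found. Can that model be dispensed with? We construct a statistic of the two gravitational wave polarisations whose mean vanishes at the true distance for every inclination and signal-to-noise ratio. It needs no counterpart model, population model or selection integral. For loud, isotropically oriented sources it attains 99% of the precision (inverse variance) allowed to an analysis that knows the inclination distribution. We also prove that, without such knowledge, the best guaranteed error from $N$ gamma-ray burst sirens falls only as $N^{-1/8}$. Applied to the 27 nearby kilonovae implied by the published ET catalogue, our statistic halves the forecast error on $\alpha_{\rm M0}$, from 0.21 to 0.11. If burst viewing angles are known only to lie below $20^\circ$, it raises the expected significance from at most $1.6\sigma$ to $6\sigma$.

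## 1 Introduction

A gravitational wave (GW) event with an identified host galaxy provides both a distance and a redshift [1]. In many extensions of GR the GW distance differs from the electromagnetic (EM) one [2, 3], so these bright sirens probe gravity on cosmological scales. The latest GW catalogue shows no such difference [4]. Colangeli, Leyde and Baker [5] found that ten further events at current detectors will not be competitive, but that 150 ET events with gamma-ray bursts (GRBs) could detect $\alpha_{\rm M0}=1$ at more than $3\sigma$. They identified GRB information on the inclination as essential to this result.

That information is also a source of bias. Counterparts are easier to find at some viewing angles than others, and the angle is degenerate with distance [6]. If the selected angles change with redshift, as they do for flux-limited structured jets, the bias imitates modified propagation.

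Existing remedies describe the selection with a model. It may be fitted with the help of events lacking counterparts [7], fitted to the bright events alone [8], or computed from emission physics [9]. Errors in EM viewing angles can be fitted similarly [10]. Essick and Farah [11] showed that follow-up decisions based on the *observed* data need no model, but their result does not cover detectability that depends on the *true* inclination.

This leads us to ask what bright sirens can establish when that dependence is unknown. We give an estimating equation that is exactly unbiased under any such selection, show that it is nearly efficient for loud events, and determine the optimal worst-case convergence rate. To our knowledge these three results are new.

Several ingredients are not. The circular-polarisation description of a binary and its face-on degeneracy are well known [12–14]. One unknown angle per event is a Neyman–Scott problem [15]. Removing Gaussian noise bias from a polynomial is the idea behind adjusted least squares [16] and rests on Stein's identity [17]. Windows that vanish at a boundary appear in score matching [18]. Kilonova sirens have been used in model-based ET forecasts [19].

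Section 2 reviews GW distances in Horndeski gravity, and Section 3 specifies the signal model and catalogues. Section 4 develops the statistical framework, and Section 5 applies it to ET. Longer derivations are in the appendices. All results are analytic; no simulations were performed.

## 2 Horndeski Gravity

We follow [5] in taking a flat $\Lambda$CDM background with $\Omega_{\rm m}=0.3065$, and a Planck mass running [20] of the form $\alpha_{\rm M}(z)=\alpha_{\rm M0}/E^2(z)$, where $E=H/H_0$. The GW distance is then [2, 3]

$$
d_{\rm GW}=d_{\rm L}\,e^{\alpha_{\rm M0}f(z)},\qquad f(z)=\int_0^z\frac{dz'}{2(1+z')E^2(z')}=\frac{1}{2\Omega_\Lambda}\ln\frac{1+z}{E^{2/3}(z)} . \tag{2.1}
$$

Since $d_{\rm L}\propto1/H_0$, a joint measurement of $H_0$ and $\alpha_{\rm M0}$ is a straight-line fit of $\ln (H_{\rm ref}\,d_{\rm GW})$, relative to GR at a reference $H_{\rm ref}$, against $f$. Independent measurements of $\ln d_{\rm GW}$ with inverse variances $W_i$ give

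$$
\sigma^{-2}(\alpha_{\rm M0})=\sum_iW_i(f_i-\bar f)^2 , \tag{2.2}
$$

where $\bar f$ is the weighted mean. Section 4 holds for any other increasing $f$ with $f(0)=0$. The GW speed does not measurably affect amplitudes [5], and we do not consider it.

## 3 Signal Model and Catalogues

### 3.1 Polarisation Amplitudes

We take a non-precessing binary radiating in its dominant harmonic, in Gaussian noise. We treat its sky position and phase evolution as known, from the host and the chirp respectively. The signal is then linear in the amplitudes of the two circular polarisations,

$$
h_R=a(1-s)^2e^{2i(\varphi+\psi)},\qquad h_L=a\,s^2e^{2i(\varphi-\psi)},\qquad s=\sin^2\frac{\iota}{2}. \tag{3.1}
$$

Here $\iota$ is the inclination, $\varphi$ the orbital phase and $\psi$ the polarisation angle. The quantity $a=K/d_{\rm GW}$ is the signal-to-noise ratio (SNR) the source would have if face-on. The constant $K$ is fixed by the redshifted masses, sky position and network. We write $p=s(1-s)=\tfrac14\sin^2\iota$.

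The best-fit amplitudes $X=(X_R,X_L)$ are sufficient statistics, with likelihood

$$
\mathcal L\propto\exp\left[-\tfrac12(X-h)^\dagger\Gamma(X-h)\right],\qquad \Gamma=\begin{pmatrix}1&\epsilon\\ \epsilon^*&1\end{pmatrix}. \tag{3.2}
$$

The diagonal entries are equal because each detector's responses to the two polarisations are complex conjugates. We require $|\epsilon|<1$, meaning that the network sees both. As a real four-vector, $X$ is Gaussian with mean $h$ and known covariance $C$. For $\epsilon=0$, $C$ is the identity.

### 3.2 Selection

A merger enters the catalogue with probability

$$
\pi(\text{source parameters})\times q(X). \tag{3.3}
$$

The factor $\pi$ describes the counterpart. It is unknown, and may depend in any way on inclination, redshift, masses or host. The factor $q$ describes cuts on the GW data. We need only know a region, such as that above an SNR threshold, in which $q=1$.

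### 3.3 Einstein Telescope

Our GRB catalogue follows [5]. It has 150 events per year, uniform in comoving volume to $z=0.5$, with viewing angles below $20^\circ$ and 7% distance errors. The fiducial universe has $H_0=70\,{\rm km\,s^{-1}Mpc^{-1}}$ and $\alpha_{\rm M0}=1$.

By isotropy, these bursts imply at least $150/(1-\cos20^\circ)\simeq2490$ mergers in the same volume, of which 27 lie at $z<0.1$. This corresponds to about $90\,{\rm Gpc^{-3}yr^{-1}}$, within the GWTC-5.0 range [21]. We assume that these 27 have kilonova redshifts, with peculiar velocity errors of $\sigma_v=200\,{\rm km\,s^{-1}}$.

The 7% error of [5] was computed at 2 Gpc ($z\simeq0.34$). A fractional distance error cannot be below $1/a$, so $a\gtrsim14.3$ there. Scaling with the redshifted chirp mass, we adopt

$$
K=22\,(1+z)^{5/6}\ {\rm Gpc},\qquad\epsilon=0 . \tag{3.4}
$$

Every kilonova event then has $a\ge49$. Even edge-on its SNR exceeds 17, so a threshold of 12 removes a fraction below $10^{-7}$.

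## 4 Statistical Framework

### 4.1 An Inclination-Free Estimating Equation

Equation (3.1) implies $|h_R|^{1/2}+|h_L|^{1/2}=a^{1/2}$. Inserting noisy amplitudes into this relation gives an inclination-dependent bias, so we first make it polynomial. Let $x=|h_R|^2$ and $y=|h_L|^2$, let $b$ be a trial value of $a^2$, and define

$$
P(x,y,b)=\left(x^2+y^2+b^2-2xy-2xb-2yb\right)^2-128\,xyb\,(x+y+b). \tag{4.1}
$$

Appendix A shows that, for the signal (3.1),

$$
P=(b-a^2)\,(b-a^2\cos^4\iota)\,\left|b-a^2(1-s+is)^4\right|^2 . \tag{4.2}
$$

Thus $b=a^2$ is the largest real root, whatever the inclination. The slope there is

$$
\frac{\partial P}{\partial\ln\sqrt b}=a^8D,\qquad D=256\,p^3(1-2p)(2-2p+p^2)\ \ge\ \tfrac{25}{8}\sin^6\iota . \tag{4.3}
$$

Now choose a smooth window $w(X)\ge0$, with polynomially bounded derivatives, supported where $q=1$. If the threshold is irrelevant, take $w=1$. Regard $P$ as a polynomial $\Pi_b(h)$ in the four real components of $h$, and define

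$$
g(X;b)=\Pi_b(X-C\nabla)\,w(X). \tag{4.4}
$$

The four components of the operator $X-C\nabla$ commute because $C$ is symmetric, so there is no ordering ambiguity.

**Result 1.** *For every source and every $b$, the noise average of $g$ is*

$$
\mathbb E[g(X;b)]=P(x,y,b)\,\mathbb E[w(X)]. \tag{4.5}
$$

*Consequently $g$ has zero mean over the catalogue at the true distance, for any population and any counterpart selection $\pi$.*

*Proof.* Gaussian integration by parts gives $\mathbb E[(X-C\nabla)_jF]=h_j\,\mathbb E[F]$ for smooth $F$ with polynomially bounded derivatives. Applying this once for each factor of each monomial gives eq. (4.5). Since $g$ vanishes outside the support of $w$, we have $qg=g$. A given source therefore contributes $\pi\,\mathbb E[qg]=\pi P\,\mathbb E[w]$ to the expected catalogue sum. This vanishes at $b=a^2$ by eq. (4.2). ∎

For $w=1$ and $\epsilon=0$ the recipe is elementary. Expand eq. (4.1), then replace $x^m$ by $\ell_m(|X_R|^2)$ and $y^m$ by $\ell_m(|X_L|^2)$, where

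$$
\begin{aligned}
\ell_1&=r-2, & \ell_3&=r^3-18r^2+72r-48,\\
\ell_2&=r^2-8r+8, & \ell_4&=r^4-32r^3+288r^2-768r+384 .
\end{aligned} \tag{4.6}
$$

To infer $\theta=(\ln H_0,\alpha_{\rm M0})$, we solve

$$
U(\theta)=\sum_iU_i=0,\qquad U_i=\omega_i\begin{pmatrix}1\\-f_i\end{pmatrix}g\big(X_i;a_i^2(\theta)\big). \tag{4.7}
$$

The positive weights $\omega_i$ may depend on $z_i$ and $K_i$, but not on $X_i$.

Suppose that events are independent and identically distributed, with bounded $z$, $a$, $\omega$ and $C$. Then $U_i$ is smooth in $\theta$, has finite moments, and has zero mean at the truth. Its mean Jacobian is

$$
J\propto\mathbb E\left[\omega\,a^8D\,w\,(1,-f)^T(1,-f)\right].
$$

This is invertible provided the inclined events passing the window are not all at one redshift. Under these conditions an estimating equation has a consistent root, which is asymptotically normal with covariance $J^{-1}{\rm Cov}(U_i)J^{-1}/N$ ([22], Theorems 5.41 and 5.42).

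Confidence regions do not require choosing a root. By the central limit theorem, $U^T(\sum_iU_iU_i^T)^{-1}U$ tends to $\chi^2_2$ at the true $\theta$.

Peculiar velocities and lensing multiply the amplitude by a random factor $\gamma$. Suppose $\gamma$ is independent of orientation, with known moments in the selected sample. For $w=1$, dividing each monomial $x^jy^k$ by $\mathbb E[\gamma^{2(j+k)}]$ then keeps the mean exactly zero.

### 4.2 Precision

The validity of eq. (4.7) does not depend on the inclination distribution, but its precision does. We evaluate it for isotropic sources, with $w=1$ and $\epsilon=0$.

**Result 2.** *For $N$ such events of equal $a$, the estimate of $\ln d_{\rm GW}$ has large-$N$ variance $\sigma^2/N$, where*

$$
\sigma^2=\frac{16.98}{a^2}\left[1+\frac{970}{a^2}+O(a^{-4})\right]. \tag{4.8}
$$

*If the distribution is known to be isotropic, the Fisher information on $\ln d_{\rm GW}$ in one event's GW data obeys*

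$$
I\le\left(\frac\pi8-\frac13\right)a^2+O(a)=\frac{a^2}{16.84}+O(a). \tag{4.9}
$$

Appendix B derives both statements. As $a\to\infty$, our estimator reaches 99.2% of the bound. At finite $a$ the loss is larger, and we retain the $970/a^2$ term in all forecasts.

Equation (4.8) also revises the role of GRBs. A fraction 0.060 of mergers lies within $20^\circ$ of the axis, and each supplies information of at most $a^2$. Our statistic extracts $0.059\,a^2$ per merger, almost entirely from the others. At high SNR, kilonovae without inclination information are therefore worth as much as all the bursts in the same volume.

### 4.3 Limits of a GRB-Only Catalogue

The slope (4.3) vanishes on axis. We now show that this reflects a limit on every method that uses only the GW data and redshifts of the bright events. Take $\varphi$ and $\psi$ to be uniform, and viewing angles to be below $\iota_{\max}$ but otherwise unknown. Define

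$$
B=-4\ln\cos(\iota_{\max}/2), \tag{4.10}
$$

so that $B=0.0612$ for $20^\circ$.

**Result 3.** *(a) Consider on-axis sources at $z\le z_{\max}$, in a universe with $\eta=|\alpha_{\rm M0}|f(z_{\max})\le B$. There is a GR universe, with the same redshifts and admissible viewing angles, such that every test between the two satisfies*

$$
\text{power}-\text{false alarm probability}\le\frac12\left\{\exp\left[\frac14\left(e^{\eta/2}-1\right)^8\sum_ia_i^4\right]-1\right\}^{1/2}. \tag{4.11}
$$

*For bounded $a_i$, no estimator of $\alpha_{\rm M0}$ can therefore guarantee an error $o(N^{-1/8})$.*

*(b) Take $N$ events at each of two redshifts, with $q=1$ and with $K_i$, $C_i$ and the distances in fixed compact ranges. For each $t>0$, an estimator built from $g$ has, with probability at least $1-c_1/t^2$, an error on $\alpha_{\rm M0}$ of at most*

$$
c_2\min\left\{t^{1/4}N^{-1/8},\ \frac{t\,N^{-1/2}}{m}\right\}. \tag{4.12}
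$$

*Here $m$ is the smaller of the two sample means of $\sin^6\iota$. The constants $c_1,c_2$ do not depend on $N$, $t$ or the inclinations.*

The proof is in Appendix C. The exponent $1/8$ is thus optimal, and the same estimator recovers $N^{-1/2}$ when inclined events are present.

For the catalogue of Section 3.3, $f(0.5)=0.161$, so part (a) covers $|\alpha_{\rm M0}|\le0.38$. With 150 events, even if all had $a=100$, the right-hand side of eq. (4.11) is below 0.03. At $a=14$, it takes nearly $10^8$ events to reach one half.

This is a worst case. It does not contradict the successful recoveries for particular jet models in [8], but it limits any fully agnostic extension of that approach.

## 5 Results

### 5.1 GRB Sirens Alone

For the GRB catalogue, $f$ has mean 0.1285 and standard deviation 0.0276 (Appendix D). Equation (2.2) gives $\sigma(\alpha_{\rm M0})=0.21$. The corresponding error on $H_0$ is $1.9\,{\rm km\,s^{-1}Mpc^{-1}}$, or 0.40 if GR is assumed. These agree with the values $^{+1.98}_{-1.66}$ and $^{+0.41}_{-0.40}$ sampled in [5]. Our baseline is therefore $4.8\sigma$, consistent with their reported exclusion of GR at $3\sigma$.

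Now suppose that only $\iota_{\max}=20^\circ$ is known. The dominant amplitude lies between $ae^{-B}$ and $a$, so after centring

$$
\ln\hat d_i=\ln d_{{\rm GW},i}+\Delta_i+\text{noise},\qquad|\Delta_i|\le B/2=0.0306 . \tag{5.1}
$$

We keep the 7% Gaussian noise. A uniformly filled cone has mean $\Delta\simeq0$, which we take as the fiducial truth.

A GR universe can absorb part of the signal in the $\Delta_i$. Shifting $\ln H_0$ by $-0.117$ and choosing the best admissible offsets leaves

$$
\Delta\chi^2=\sum_i\frac{\left[\max(|f_i-0.117|-0.0306,\,0)\right]^2}{0.07^2}\simeq2.4 . \tag{5.2}
$$

Without a selection model, the significance is thus at most $1.6\sigma$.

### 5.2 Adding Nearby Kilonovae

The variance per kilonova event is eq. (4.8) plus $1.48\,(\sigma_v/cz)^2$, as derived in Appendix B. Table 1 sums the resulting weights.

| Bin centre $z$ | Events | $a$ | $f$ | Error per event | Weight $W$ |
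|---|---|---|---|---|---|
| 0.01 | 0.17 | 511 | 0.0050 | 8.2% | 26 |
| 0.03 | 1.53 | 169 | 0.0146 | 3.7% | 1139 |
| 0.05 | 4.18 | 101 | 0.0238 | 4.6% | 1991 |
| 0.07 | 8.03 | 71 | 0.0328 | 6.4% | 1959 |
| 0.09 | 13.02 | 55 | 0.0413 | 8.6% | 1749 |

*Table 1: Expected kilonova sample for one year of ET, in bins of width 0.02.*

The total is $W_{\rm K}=6860$ at $\bar f_{\rm K}=0.029$, a 1.2% distance anchor. One or two of these events also have a GRB. They have $D\simeq0$, so dropping them from this sample only removes noise.

If the GRB selection is known, as in [5], the bursts have $W_{\rm G}=150/0.07^2=30600$. Equation (2.2) then gives

$$
\sigma^{-2}(\alpha_{\rm M0})=23.4+0.6+\frac{W_{\rm K}W_{\rm G}}{W_{\rm K}+W_{\rm G}}(0.0993)^2=79 , \tag{5.3}
$$

where the first two terms come from the spread of $f$ within each sample. Hence $\sigma(\alpha_{\rm M0})=0.11$, and $\sigma(H_0)=0.9\,{\rm km\,s^{-1}Mpc^{-1}}$.

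If the GRB selection is unknown, we use a linear estimator with an explicit bound on its bias, in the spirit of [23]. We take the 112 bursts at $z>0.3$, whose mean $f$ is 0.142. We subtract the kilonova anchor from their mean log-distance residual and divide by the lever arm $\Delta f=0.1127$. The anchor has no selection bias, so

$$
\sigma=\frac{\sqrt{1/6860+0.07^2/112}}{0.1127}=0.122,\qquad|\text{bias}|\le\frac{0.0306}{0.1127}=0.272 . \tag{5.4}
$$

The fiducial universe lies $(1-0.272)/0.122=6.0\sigma$ from the nearest admissible GR universe. Even in the least favourable case, with every burst exactly on axis, the separation is $3.7\sigma$. Halving the kilonova weight, to allow for missed counterparts or poorer polarisation coverage, changes $6.0\sigma$ to $4.5\sigma$.

Finally, a network three times as sensitive in both polarisations would have $a\ge47$ out to $z=0.3$. If kilonovae are found for the 630 mergers per year in that volume, eq. (4.7) alone gives $\sigma(\alpha_{\rm M0})=0.09$ (Appendix D). Table 2 collects these results.

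| Data (one year) | Assumed about viewing angles | $\sigma(\alpha_{\rm M0})$ | Separation from GR |
|---|---|---|---|
| 150 GRBs, as in [5] | Distribution known | 0.21 | $4.8\sigma$ |
| 150 GRBs | Below $20^\circ$ | – | $\le1.6\sigma$ |
| 150 GRBs, 27 kilonovae | Known for GRBs only | **0.11** | **$8.9\sigma$** |
| 112 GRBs, 27 kilonovae | GRBs below $20^\circ$ | **0.12**, bias $\le0.27$ | **$6.0\sigma$** |
| 630 kilonovae, $3\times$ sensitivity | Nothing | **0.09** | **$11\sigma$** |

*Table 2: Forecasts for $\alpha_{\rm M0}=1$ with $H_0$ free. The second column lists what the analysis assumes. Kilonova error bars are evaluated for an isotropic sample.*

## 6 Conclusions

We have shown that bright sirens can test GW propagation without a model of counterpart selection. The estimating equation is exactly unbiased, and nearly efficient for loud isotropic sources. Where inclined sources are absent, no method can guarantee better than $N^{-1/8}$ convergence. For the ET scenario of [5], we forecast a stronger detection under weaker assumptions about jets. Follow-up of nearby, inclined mergers is what makes this possible.

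The gain in precision comes from the added kilonovae, which a conventional likelihood could also use if given a correct selection model. The advance here is that no such model is needed. Our errors are comparable to the 0.12 forecast for lensed events with ET and Cosmic Explorer [24], although that study also varies $\Omega_{\rm m}$. Forecasts with larger samples and external CMB, baryon acoustic oscillation and supernova data reach higher precision [2], and we do not claim to surpass them in that respect.

Some caution is necessary. Results 1–3 are proved within the model of Section 3.1, which omits precession, higher harmonics, calibration errors and uncertainty in the phase evolution. Table 2 is a Fisher-level forecast with a single $K(z)$, fixed $\Omega_{\rm m}$, independent peculiar velocities and no lensing. Its significances are ratios of shifts to standard deviations. Tail probabilities for a sample of 27 events should be calibrated with injections.

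## A The Polarisation Polynomial

Put $x=u^4$, $y=v^4$, $S=x+y$ and $k=u^2v^2$, and let $r_j=(u+i^jv)^4$. Since $r_{0,2}=S+6k\pm4uv(u^2+v^2)$,

$$
(b-r_0)(b-r_2)=(b-S)^2+4k^2-4k(3b+S). \tag{A.1}
$$

Replacing $v$ by $iv$ gives $(b-r_1)(b-r_3)$, which is the same expression with $k\to-k$. Therefore

$$
\prod_{j=0}^3(b-r_j)=\left[(b-S)^2+4xy\right]^2-16xy(3b+S)^2=\left[(b-S)^2-4xy\right]^2-128xyb(b+S).
$$

This is $P$. Setting $u=\sqrt a(1-s)$ and $v=\sqrt a\,s$ gives eq. (4.2).

For the slope, set $a=b=1$, so that $k=p^2$ and $S=1-4p+2p^2$. Expression (A.1) vanishes, so $(1-r_1)(1-r_3)=8k(3+S)=16p^2(2-2p+p^2)$. Also $1-r_2=8p(1-2p)$. Twice the product of these is $D$. The inequality in eq. (4.3) follows from $p\le1/4$.

All four roots have modulus at most $a^2$. For $b\ge a^2$, each $|b-r_j|$ is therefore increasing in $b$ and at least $b-a^2$. Hence

$$
P\ge\max\left\{(b-a^2)^4,\ \tfrac12a^6D\,(b-a^2)\right\}\qquad(b\ge a^2). \tag{A.2}
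$$

No simpler polynomial would serve. Suppose $R(u^4,v^4,(u+v)^4)=0$ for all $u,v>0$. This then holds identically, and substituting $v\to i^jv$ shows that $R$ vanishes at all four roots. The remainder of $R$ on division by $P$ is at most cubic in $b$, with four generically distinct zeros. It must vanish, so $P$ divides $R$.

## B Variance and Information

### B.1 Variance

Let $w=1$, $\epsilon=0$ and $X=h+n$. Taylor expanding eq. (4.4) about $h$ gives $g=\sum_k\nabla^k\Pi_b(h)\cdot{\rm He}_k(n)/k!$, where ${\rm He}_k$ are the Hermite tensors. Their orthogonality and the homogeneity of $P$ give, at $b=a^2$,

$$
{\rm Var}\,g=\sum_{k=1}^8V_k(s)\,a^{16-2k},\qquad V_k=\frac{\|\nabla^k\Pi\|^2}{k!}\bigg|_{a=b=1}. \tag{B.1}
$$

The large-$N$ variance is $\sigma^2=\langle{\rm Var}\,g\rangle/(a^8\langle D\rangle)^2$. Brackets denote the isotropic average, in which $s$ is uniform on $[0,1]$ and $\langle p^k\rangle=(k!)^2/(2k+1)!$.

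The gradient of $\Pi$ is normal to the curve $\mu(s)=((1-s)^2,s^2)$. The component of $\mu$ along that normal has magnitude $p/\sqrt{1-2p}$. Euler's identity gives $\mu\cdot\nabla\Pi=-D$, so $V_1=D^2(1-2p)/p^2$. Then

$$
\begin{aligned}
\langle D\rangle&=256\,\langle2p^3-6p^4+5p^5-2p^6\rangle=1.638,\\
\langle V_1\rangle&=256^2\,\langle p^4(1-2p)^3(2-2p+p^2)^2\rangle=45.57,\\
\langle D^2\rangle&=1.480\,\langle D\rangle^2 .
\end{aligned} \tag{B.2}
$$

At second order, with subscripts denoting derivatives,

$$
2V_2=(2P_x+4xP_{xx})^2+(2P_y+4yP_{yy})^2+32xyP_{xy}^2+4P_x^2+4P_y^2 . \tag{B.3}
$$

This is symmetric about $s=1/2$. At $s=0,0.05,\dots,0.5$, the values of $V_2/10^3$ are

$$262.1,\ 143.5,\ 78.4,\ 42.9,\ 23.8,\ 13.5,\ 8.1,\ 5.2,\ 3.7,\ 3.0,\ 2.8 .$$

Simpson's rule gives $\langle V_2\rangle=4.42\times10^4$. Thus $\langle V_1\rangle/\langle D\rangle^2=16.98$ and $\langle V_2\rangle/\langle V_1\rangle=970$, which is eq. (4.8).

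A small fractional amplitude scatter $\sigma_s$ adds $a^{16}D^2\sigma_s^2$ to the variance of $g$ at leading order. By eq. (B.2), this adds $1.48\,\sigma_s^2$ to $\sigma^2$.

### B.2 Information Bound

Let $\Phi$ be the standard Gaussian density on $\mathbb R^4$. The density of the data is $\langle\Phi(X-h)\rangle$, averaged over $s$ and the phases. Its derivative with respect to $\ln a$ is $\langle(n\cdot h)\Phi\rangle$.

Let primes denote $\partial_s$. For any Lipschitz $\tau(s)$ vanishing at both endpoints, integrating $(\tau\Phi)'$ gives $\langle(\tau'+\tau\,n\cdot h')\Phi\rangle=0$. The score is therefore the conditional mean, given $X$, of $n\cdot(h+\tau h')+\tau'$. Jensen's inequality yields

$$
I\le\left\langle|h+\tau h'|^2+\tau'^2\right\rangle . \tag{B.4}
$$

Choose $\tau=\zeta\tau_*$, with

$$
\tau_*=-\frac{h\cdot h'}{|h'|^2}=\frac{(1-2s)(1-p)}{2(1-2p)},\qquad\zeta=\min\{1,\,as,\,a(1-s)\}.
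$$

Then $|h+\tau h'|^2\le a^2p^2/(1-2p)+a^2(1-\zeta)^2$. The averages of $a^2(1-\zeta)^2$ and of $\tau'^2$ are both $O(a)$, since $\zeta\ne1$ only on intervals of length $1/a$. Finally, with $c=\cos\iota$,

$$
\left\langle\frac{p^2}{1-2p}\right\rangle=\int_0^1\frac{(1-c^2)^2}{8(1+c^2)}\,dc=\frac\pi8-\frac13 ,
$$

which proves eq. (4.9).

## C Convergence Rate

### C.1 Lower Bound

We use the two-point method [25]. If $\alpha_{\rm M0}>0$, give the GR universe the same $H_0$ and set $\eta_i=\alpha_{\rm M0}f_i$. If $\alpha_{\rm M0}<0$, multiply its $H_0$ by $e^\eta$ and set $\eta_i=\eta-|\alpha_{\rm M0}|f_i$. In both cases $0\le\eta_i\le\eta$, and the GR face-on amplitude is $a_ie^{\eta_i}$.

Choose the GR inclinations so that $\cos^4(\iota_i/2)=e^{-\eta_i}$. These are admissible because $\eta\le B$. Both universes now have $|h_R|=a_i$. The modified gravity universe has $h_L=0$, while the GR one has

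$$
|h_L|=\delta_i=a_i\tan^4(\iota_i/2)\le a_i\left(e^{\eta/2}-1\right)^2 .
$$

The phases of $h_R$ and $h_L$ are independent and uniform. Reveal the former to the observer, which can only help. Let $L_i$ be the ratio of the GR likelihood, averaged over the phase $\phi$ of $h_L$, to the modified gravity likelihood. Since $\Gamma_{LL}=1$, its second moment under the latter is

$$
\mathbb E[L_i^2]=\left\langle e^{\delta_i^2\cos(\phi-\phi')}\right\rangle_{\phi,\phi'}=I_0(\delta_i^2)\le e^{\delta_i^4/4},
$$

where $I_0$ is the modified Bessel function. Power minus false alarm probability is at most the total variation distance. By the Cauchy–Schwarz inequality, that is at most $\tfrac12(\prod_i\mathbb E[L_i^2]-1)^{1/2}$, which gives eq. (4.11). If a GW threshold is applied, the bound still holds, with the sum taken before the cut.

For bounded $a_i$, taking $\eta$ to be a small multiple of $N^{-1/8}$ keeps this bound below $1/2$. An estimator with error $o(N^{-1/8})$ in both universes would distinguish them with probability tending to one, a contradiction.

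### C.2 Upper Bound

At one redshift, let $\beta=d_{\rm GW}^{-2}$ range over a compact positive interval containing the true value $\beta_0$. With $w=1$, define

$$
\hat G(\beta)=\frac1N\sum_iK_i^{-8}g(X_i;K_i^2\beta),\qquad G=\mathbb E[\hat G].
$$

By eqs. (4.3), (4.5) and (A.2), $G(\beta_0)=0$ and

$$
G(\beta)\ge\max\left\{(\beta-\beta_0)^4,\ \tfrac{25}{16}\beta_0^3\,m\,(\beta-\beta_0)\right\}\qquad(\beta\ge\beta_0). \tag{C.1}
$$

The difference $\hat G-G$ is a polynomial in $\beta$ of degree at most four. Its coefficients have zero mean and variance $O(1/N)$, uniformly in the inclinations. By Chebyshev's inequality, $\sup|\hat G-G|\le t/\sqrt N$ except with probability $O(t^{-2})$.

Let $\hat\beta$ be the largest $\beta$ with $\hat G(\beta)\le t/\sqrt N$, or any fixed value if there is none. On the event just described, $\hat\beta\ge\beta_0$ and $G(\hat\beta)\le2t/\sqrt N$. Equation (C.1) then bounds $\hat\beta-\beta_0$ by an expression of the form (4.12).

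Repeat this at the second redshift. By eq. (2.1), the logarithm of the distance ratio is a known constant plus $\alpha_{\rm M0}(f_2-f_1)$, which completes the proof.

## D Forecast Specifics

Define $R(z)=\int_0^zdz'/E$. The values needed are as follows.

| $z$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 |
|---|---|---|---|---|---|
| $R$ | 0.0977 | 0.1905 | 0.2785 | 0.3616 | 0.4400 |
| $f$ | 0.0455 | 0.0830 | 0.1141 | 0.1397 | 0.1609 |

The variable $\xi=R(z)/R(0.5)$ has density $3\xi^2$ on $[0,1]$. These values are reproduced to about $10^{-4}$ by

$$
f=0.2200\,\xi-0.0698\,\xi^2+0.0107\,\xi^3 .
$$

All GRB averages in Section 5 are integrals of this cubic, with $z>0.3$ corresponding to $\xi>0.633$.

Table 1 uses the midpoint rule with $dN/dz=8.76\times10^4R^2/E$. For the more sensitive network we triple $K$ and use bins of width 0.06, centred on $z=0.03,0.09,0.15,0.21,0.27$. These have

$$
f=(0.0146,\,0.0413,\,0.0652,\,0.0864,\,0.1054),\qquad W=(5.8,\,54.0,\,51.1,\,43.1,\,35.4)\times10^3 .
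$$

Equation (2.2) then gives $\sigma^{-2}(\alpha_{\rm M0})=119$.
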